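\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}_\mu}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\title{Functional inequalities in metric spaces\\
without the Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balogh, Engoulatov, Hunziker and
Maasalo which links the $q$--logarithmic Sobolev inequality, the
hypercontractivity of the infimum convolution and the $p$--Talagrand
inequality. The Hamilton--Jacobi equation is replaced by an elementary
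comparison of the supremum convolution at two different times. All the
implications are obtained with their original constants, on any complete
separable metric space.
\end{abstract}

\section{Introduction}

The aim of this paper is to simplify the proof of the following result of
Balogh, Engoulatov, Hunziker and Maasalo \cite{BEHM}. Let $p\ge2$ and
$q\le2$ be conjugate exponents. On a proper geodesic space with a doubling
measure and a local Poincar\'e inequality, the $q$--logarithmic Sobolev
inequality is equivalent to the hypercontractivity of the infimum
convolution $Q_t$, and it implies the $p$--Talagrand inequality. On a
compact space where the entropy is weakly displacement convex, the last
implication can be reversed.

The passage from the logarithmic Sobolev inequality to the Talagrand
inequality was discovered by Otto and Villani \cite{OV}. Bobkov, Gentil and
Ledoux \cite{BGL} obtained it by differentiating a norm of $e^{Q_tf}$ in
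time, in the manner of Gross \cite{Gr}, and inserting the Hamilton--Jacobi
equation. This is also the method of Lott and Villani \cite{LV1} and of
\cite{BEHM}. Later Ambrosio, Gigli and Savar\'e \cite{AGS} and Gozlan,
Roberto and Samson \cite{GRS3} showed that $Q_tf$ is a subsolution of the
equation without any doubling or Poincar\'e assumption, and in \cite{GRS3}
these assumptions are removed from the result above. This is the simplest
proof that we know, and the closest to ours. It studies the set of points
where the infimum is attained and its semicontinuity, computes the time
derivative of $Q_tf$ from it, and then differentiates the norm. Other proofs
of the Otto--Villani theorem in metric spaces use tensorization and
dimension--free concentration \cite{Go,GRS2}, the heat flow \cite{GL}, or a
minimization problem over probability measures \cite{FGJ}.

We use none of these tools. Instead of following $Q_tf$ from $f$ to $Q_Tf$,
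we start at $g=Q_Tf$ and return towards $f$ along the supremum convolutions
$P_tg$. In this direction the triangle inequality bounds the whole increment
$P_tg-P_sg$, at every point and for all $s<t$, from below by a multiple of
$|\nabla^-P_sg|^q$. This is exactly the quantity that appears when the
logarithmic Sobolev inequality is combined with the variational formula for
the entropy. Hypercontractivity then follows from a telescoping sum.

The results are summarized by the diagram
\begin{equation}\label{diagram}
\mathrm{HC}(p)\iff q\text{-LSI}(K)\implies p\text{-T}(K)
\overset{\mathrm{DConv}}{\implies} q\text{-LSI}(Kp^{-p}),
\end{equation}
where HC denotes hypercontractivity and DConv marks the use of weak
displacement convexity. Beyond basic measure theory, the only result that we
quote is the Kantorovich duality. We claim novelty for the proof and not for
the statements. The origin of its ingredients is indicated where they occur.

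In Section~\ref{prel} we state the facts about convolutions and entropy that
we need. Section~\ref{s-hc} proves the equivalence in \eqref{diagram}, and
Section~\ref{s-t} the two remaining implications. The pointwise estimates of
Section~\ref{prel} are verified in Section~\ref{proofs}. We end with some
comments.

\section{Preliminaries, convolutions and entropy}\label{prel}

In what follows $(X,d)$ is a complete separable metric space, for instance a
proper one, and $\mu$ is a Borel probability measure on $X$. We fix $p\ge2$
and $1<q\le2$ with $1/p+1/q=1$, so that $(p-1)(q-1)=1$. We write $\Lip(f)$
for the Lipschitz constant of $f$, and $\osc f=\sup f-\inf f$.

\subsection{Metric subgradient, infimum and supremum convolutions}

The metric subgradient of a Lipschitz function $f$ is the bounded Borel
function
\[
|\nabla^-f|(x)=\limsup_{y\to x}\frac{[f(x)-f(y)]_+}{d(x,y)},
\]
taken to be $0$ at isolated points. For $t>0$ let
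$c_t(x,y)=d(x,y)^p/(p\,t^{p-1})$, and for bounded $f$ define
\[
Q_tf(x)=\inf_{y\in X}\,[f(y)+c_t(x,y)],\qquad
P_tf(x)=\sup_{y\in X}\,[f(y)-c_t(x,y)].
\]
We also set $Q_0f=f$. It is immediate from the definitions that
\begin{equation}\label{trivial}
P_tf=-Q_t(-f),\qquad f\le P_tf\le\sup f,\qquad P_tQ_tf\le f .
\end{equation}
The next lemma, proved in Section~\ref{proofs}, contains everything else
that we use about these operators. Part (ii) takes the place of the
Hamilton--Jacobi equation. Part (iii) is standard and is needed only for the
converse implications.

\begin{lem}\label{conv}
Let $g\colon X\to\R$ be bounded and let $s>0$.
\begin{enumerate}
\item[(i)] The functions $P_sg$ and $Q_sg$ are Lipschitz, and
$|\nabla^-P_sg|^q\le (p/s)\osc g$.
\item[(ii)] For every $t>s$ we have, at every point of $X$,
\[
P_tg-P_sg\ge \frac{s^p}{p}\,\big(s^{1-p}-t^{1-p}\big)\,|\nabla^-P_sg|^q .
\]
\item[(iii)] If $g$ is also Lipschitz, then
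\[
0\le\frac{g-Q_tg}{t}\le\frac{\Lip(g)^q}{q}\quad(t>0),\qquad
\limsup_{t\to0^+}\frac{g-Q_tg}{t}\le\frac{|\nabla^-g|^q}{q}.
\]
\end{enumerate}
\end{lem}

\subsection{The variational formula for the entropy}

For an integrable function $F\ge0$ put
\[
\Ent(F)=\int_XF\log F\,d\mu-\int_XF\,d\mu\,\log\int_XF\,d\mu .
\]
The relative entropy of a probability measure $\nu$ is
$H(\nu)=\Ent(d\nu/d\mu)$ if $\nu\ll\mu$, and $+\infty$ otherwise. For a
bounded measurable function $u$ and $a>0$ we write
\[
\Lambda_a(u)=\log\|e^u\|_a=\frac1a\log\int_Xe^{au}\,d\mu,\qquad
d\mu_u=\frac{e^u\,d\mu}{\int_Xe^u\,d\mu}.
\]
The number $\Lambda_a(u)$ is non--decreasing in $u$ and in $a$, is
continuous in $a$, and tends to $\int_Xu\,d\mu$ as $a\to0^+$. The Gibbs
variational formula says that for every probability measure $\nu$
\begin{equation}\label{gibbs}
\Lambda_a(u)\ge\int_Xu\,d\nu-\frac{H(\nu)}a,
\qquad\text{with equality for }\nu=\mu_{au}.
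\end{equation}
Indeed, $a$ times the difference of the two sides is the relative entropy of
$\nu$ with respect to $\mu_{au}$, which is non--negative by Jensen's
inequality.

\section{The logarithmic Sobolev inequality and hypercontractivity}
\label{s-hc}

\subsection{Two forms of the logarithmic Sobolev inequality}

We keep the normalizations of \cite{BEHM}.

\begin{defn}\label{deflsi}
Let $K>0$. The inequality $q\text{-LSI}(K)$ holds on $(X,d,\mu)$ if every
Lipschitz function $h\colon X\to\R$ satisfies
\begin{equation}\label{lsi}
\Ent(|h|^q)\le(q-1)\Big(\frac qK\Big)^{q-1}\int_X|\nabla^-h|^q\,d\mu .
\end{equation}
\end{defn}

If $u$ is bounded and Lipschitz and $\lambda>0$, the choice
$h=e^{\lambda u/q}$ gives
\begin{equation}\label{explsi}
H(\mu_{\lambda u})\le\frac{\lambda^q}{p\,K^{q-1}}
\int_X|\nabla^-u|^q\,d\mu_{\lambda u}.
\end{equation}

\subsection{From the logarithmic Sobolev inequality to hypercontractivity}

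\begin{thm}\label{thm-hc}
Assume $q\text{-LSI}(K)$. Let $f$ be bounded and measurable, and let
$a,T>0$. Then
\begin{equation}\label{sharp}
\|e^{Q_Tf}\|_b\le\|e^f\|_a,\qquad\text{where}\quad
b^{q-1}=a^{q-1}+K^{q-1}T .
\end{equation}
In particular, if $\rho>0$ and $a^{2-q}K^{q-1}\ge\rho(q-1)$, then
\begin{equation}\label{hc}
\|e^{Q_tf}\|_{a+\rho t}\le\|e^f\|_a\qquad\text{for all }t\ge0 .
\end{equation}
\end{thm}

\begin{proof}
Define $\lambda(t)$ on $[0,T]$ by $\lambda(t)^{q-1}=b^{q-1}-K^{q-1}t$, so
that $\lambda$ decreases from $b$ to $a$. Set
\[
g=Q_Tf,\qquad N(t)=\Lambda_{\lambda(t)}(P_tg).
\]
Fix $\eps\in(0,T)$ and let $\eps\le s<t\le T$. Put
$\nu=\mu_{\lambda(s)P_sg}$ and $I=\frac1p\int_X|\nabla^-P_sg|^q\,d\nu$. With
this $\nu$, formula \eqref{gibbs} is an equality for $N(s)$ and a lower bound
for $N(t)$. Hence
\[
N(t)-N(s)\ge\int_X(P_tg-P_sg)\,d\nu
-\Big(\frac1{\lambda(t)}-\frac1{\lambda(s)}\Big)H(\nu).
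\]
We estimate the integral by Lemma~\ref{conv}~(ii) and the entropy by
\eqref{explsi}. This gives $N(t)-N(s)\ge I\,B(s,t)$, where
\[
B(s,t)=s^p\big(s^{1-p}-t^{1-p}\big)
-\frac{\lambda(s)^q}{K^{q-1}}\Big(\frac1{\lambda(t)}-\frac1{\lambda(s)}\Big).
\]
The function $B$ is smooth on $[\eps,T]^2$ and $B(s,s)=0$. Since
$(q-1)\lambda^{q-2}\lambda'=-K^{q-1}$, we also have
\[
\partial_tB(s,t)\big|_{t=s}
=(p-1)+\frac{\lambda(s)^{q-2}\lambda'(s)}{K^{q-1}}=0 .
\]
Moreover $0\le I\le(\osc g)/\eps$ by Lemma~\ref{conv}~(i). By Taylor's
formula there is therefore a constant $C$ such that
\[
N(t)-N(s)\ge-C(t-s)^2\qquad\text{whenever }\eps\le s<t\le T .
\]
Summing over a partition of $[\eps,T]$ into $n$ equal intervals gives
$N(T)-N(\eps)\ge-CT^2/n$ for every $n$. Thus $N(\eps)\le N(T)$, and by
\eqref{trivial}
\[
\Lambda_{\lambda(\eps)}(Q_Tf)\le N(\eps)\le N(T)
=\Lambda_a(P_TQ_Tf)\le\Lambda_a(f).
\]
Letting $\eps\to0$ we obtain \eqref{sharp}.

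Finally, the concavity of $r\mapsto r^{q-1}$ and the condition on $\rho$ give
\[
(a+\rho T)^{q-1}\le a^{q-1}+(q-1)a^{q-2}\rho T\le b^{q-1},
\]
so \eqref{sharp} implies \eqref{hc}.
\end{proof}

\begin{rem}
Combining the variational formula with a logarithmic Sobolev inequality in
order to compare exponential moments is an idea of Bobkov and G\"otze
\cite{BG}. The exponent in \eqref{sharp} is that of \cite{GRS3}. For $p=2$
and $X=\R^n$, the quantity $N(t)$ is also considered by Dugar and Liang
\cite[Lemma~4.6]{DL}, who differentiate it using the Hamilton--Jacobi
equation.
\end{rem}

\subsection{From hypercontractivity to the logarithmic Sobolev inequality}

Both converse implications in \eqref{diagram} will be deduced from one
lemma. Its hypothesis is an inf--convolution logarithmic Sobolev inequality
of the kind introduced in \cite{GRS1}.

\begin{lem}\label{back}
Let $a,\kappa>0$, and let $\kappa_t$ be numbers with $\kappa_t/t\to\kappa$
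as $t\to0^+$. Suppose that for all sufficiently small $t>0$ the inequality
\begin{equation}\label{tau}
\kappa_t\,H(\mu_{af})\le\int_X(f-Q_tf)\,d\mu_{af}
\end{equation}
holds for every bounded Borel function $f$. Then $q\text{-LSI}(K_0)$ holds
with $K_0^{q-1}=(q-1)\kappa a^q$.
\end{lem}

\begin{proof}
For a Lipschitz function $h$ lying between two positive constants, it is
enough to take $e^{af}=h^q$, divide by $t$ and use Lemma~\ref{conv}~(iii).
A general $h$ requires a truncation, and a correction on the set
$A=\{h<0\}$, where $|h|$ increases as $h$ decreases.

Let $h$ be Lipschitz and non--constant. Fix $n\ge2$ and put
\[
h_n=\min\{n,\max\{|h|,1/n\}\},\qquad \phi=\frac qa\log h_n,\qquad
f_t=\begin{cases}\phi&\text{on }X\setminus A,\\
P_t\phi&\text{on }A.\end{cases}
\]
We claim that for small $t$
\begin{equation}\label{cases}
f_t-Q_tf_t\le\begin{cases}\phi-Q_t\phi&\text{on }X\setminus A,\\
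P_t\phi-\phi=(-\phi)-Q_t(-\phi)&\text{on }A.\end{cases}
\end{equation}
The first line holds because $f_t\ge\phi$. The second says that
$\phi(x)\le f_t(y)+c_t(x,y)$ for $x\in A$ and $y\in X$. If $y\in A$, this
follows from the definition of $P_t$. If $|h(x)|\le1/n$, it holds because
$\phi(x)=\min\phi$. In the remaining case $h(y)-h(x)>1/n$, so
$d(x,y)\ge1/(n\Lip(h))$, and $c_t(x,y)\ge\osc\phi$ for small $t$, uniformly
in $x$ and $y$. This proves \eqref{cases}.

Near a point $x\notin A$ the function $\phi$ is a non--decreasing function
of $h$, and near a point $x\in A$ the same is true of $-\phi$. In both cases
the one--sided derivatives of the outer function at $h(x)$ are at most
$q/(a\,h_n(x))$. By \eqref{cases} and Lemma~\ref{conv}~(iii), applied to
$\phi$ and to $-\phi$,
\[
\limsup_{t\to0^+}\frac{f_t-Q_tf_t}t
\le\frac{q^{q-1}}{a^q}\,\frac{|\nabla^-h|^q}{h_n^q}.
\]
The same lemma shows that these quotients are uniformly bounded and that
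$e^{af_t}\to h_n^q$ uniformly. We apply \eqref{tau} to $f_t$, multiply by
$t^{-1}\int_Xe^{af_t}\,d\mu$ and let $t\to0^+$ along a sequence. Fatou's
lemma gives
\begin{equation}\label{trunc}
\kappa\Ent(h_n^q)\le\frac{q^{q-1}}{a^q}\int_X|\nabla^-h|^q\,d\mu<\infty .
\end{equation}

It remains to let $n\to\infty$. The numbers $m_n=\int_Xh_n^q\,d\mu$ tend to
$m=\int_X|h|^q\,d\mu$, and we may assume that $m>0$. The entropy in
\eqref{trunc} is the integral of the non--negative function
$h_n^q\log(h_n^q/m_n)-h_n^q+m_n$. If $m$ were infinite, this function would
tend to $+\infty$ everywhere, contradicting \eqref{trunc}. So $m$ is finite,
and by Fatou's lemma \eqref{trunc} holds with $|h|$ in place of $h_n$. This
is \eqref{lsi} with the constant $K_0$.
\end{proof}

\begin{thm}\label{thm-converse}
Let $a,\rho>0$, and suppose that \eqref{hc} holds for every bounded
measurable $f$. Then $q\text{-LSI}(K_0)$ holds, where
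$a^{2-q}K_0^{q-1}=\rho(q-1)$.
\end{thm}

\begin{proof}
Let $\nu=\mu_{af}$. By \eqref{gibbs} and \eqref{hc},
\[
\int_XQ_tf\,d\nu-\frac{H(\nu)}{a+\rho t}\le\Lambda_{a+\rho t}(Q_tf)
\le\Lambda_a(f)=\int_Xf\,d\nu-\frac{H(\nu)}a .
\]
This is \eqref{tau} with $\kappa_t=1/a-1/(a+\rho t)$, so Lemma~\ref{back}
applies with $\kappa=\rho/a^2$.
\end{proof}

\section{The Talagrand inequality and the logarithmic Sobolev inequality}
\label{s-t}

\subsection{Wasserstein distance and duality}

For probability measures $\nu$ and $\nu'$ on $X$ let
\[
W_p(\nu,\nu')^p=\inf_\pi\iint\frac{d(x,y)^p}p\,d\pi(x,y)\in[0,\infty],
\]
where $\pi$ runs over the couplings of $\nu$ and $\nu'$. Integrating
$Q_tf(x)-f(y)\le c_t(x,y)$ against $\pi$, we see that every bounded Borel
function $f$ satisfies
\begin{equation}\label{weak}
\int_XQ_tf\,d\nu-\int_Xf\,d\nu'\le t^{1-p}\,W_p(\nu,\nu')^p .
\end{equation}
The Kantorovich duality \cite[Theorem~5.10~(i)]{Vi} states that
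$W_p(\nu,\nu')^p$ is the supremum of $\int_Xg\,d\nu-\int_Xf\,d\nu'$ over the
bounded continuous functions $f,g$ with $g(x)\le f(y)+c_1(x,y)$ for all $x$
and $y$. As this constraint means $g\le Q_1f$, we have
\begin{equation}\label{dual}
W_p(\nu,\nu')^p=\sup_{f\in C_b(X)}
\Big[\int_XQ_1f\,d\nu-\int_Xf\,d\nu'\Big].
\end{equation}

\begin{defn}
Let $K>0$. The Talagrand inequality $p\text{-T}(K)$ holds on $(X,d,\mu)$ if
$W_p(\nu,\mu)^p\le H(\nu)/K$ for every probability measure $\nu\ll\mu$.
\end{defn}

\subsection{The two implications}

We call the entropy \emph{weakly displacement convex} if any two probability
measures $\nu_0,\nu_1$ with $W_p(\nu_0,\nu_1)<\infty$ are joined by a
constant speed $W_p$--geodesic $(\nu_s)_{s\in[0,1]}$ such that
\[
H(\nu_s)\le(1-s)H(\nu_0)+sH(\nu_1).
\]
The notion comes from \cite{LV2}. For compact $X$ it is the assumption made
in \cite{BEHM}.

\begin{thm}\label{thm-tal}
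Let $K>0$.
\begin{enumerate}
\item[(i)] If $p\text{-T}(K)$ holds and the entropy is weakly displacement
convex, then $q\text{-LSI}(Kp^{-p})$ holds.
\item[(ii)] If $q\text{-LSI}(K)$ holds, then so does $p\text{-T}(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) we verify \eqref{tau} with $a=1$. Let $f$ be bounded and Borel, and
let $\nu=\mu_f$. Adding a constant to $f$ does not affect \eqref{tau}, so we
may assume that $\Lambda_1(f)=0$. Then $H(\nu)=\int_Xf\,d\nu$, and
$W_p(\nu,\mu)^p\le H(\nu)/K$ is finite. Take a geodesic as above from
$\nu_0=\nu$ to $\nu_1=\mu$. By \eqref{gibbs} and convexity,
\[
\int_Xf\,d\nu_s\le H(\nu_s)\le(1-s)H(\nu),
\]
while $W_p(\nu,\nu_s)^p=s^pW_p(\nu,\mu)^p\le s^pH(\nu)/K$. Inserting both
bounds in \eqref{weak} with $\nu'=\nu_s$ we get
\[
\Big(s-\frac{s^p}{Kt^{p-1}}\Big)H(\nu)\le\int_X(f-Q_tf)\,d\nu .
\]
Put $\theta=(K/p)^{q-1}$, and for $t\le1/\theta$ choose $s=\theta t$. Since
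$\theta^{p-1}=K/p$, the factor on the left equals $\theta t/q$.
Lemma~\ref{back} now gives $q\text{-LSI}(K_0)$ with
$K_0^{q-1}=(q-1)\theta/q=\theta/p$, that is,
$K_0=(\theta/p)^{p-1}=Kp^{-p}$.

For (ii) we let the initial exponent tend to zero, as in \cite{BGL}. Let $f$
be bounded and continuous. If $T=1$ in \eqref{sharp}, then $b\ge K$ for every
$a>0$. Together with \eqref{gibbs} this gives
\[
\int_XQ_1f\,d\nu-\frac{H(\nu)}K\le\Lambda_K(Q_1f)
\le\lim_{a\to0^+}\Lambda_a(f)=\int_Xf\,d\mu
\]
for every probability measure $\nu$. By \eqref{dual},
$W_p(\nu,\mu)^p\le H(\nu)/K$.
\end{proof}

\begin{rem}
For $s=1$ the computation in (i) needs no convexity, and it is the
derivation of the inf--convolution logarithmic Sobolev inequality from the
Talagrand inequality in \cite{GRS1}. Letting $s$ tend to zero with $t$
replaces the HWI inequality, which \cite{BEHM} takes from \cite{LV2}.
\end{rem}

\section{Pointwise estimates for the convolutions}\label{proofs}

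\begin{proof}[Proof of Lemma~\ref{conv} (i) and (ii)]
Fix $x\in X$ and choose points $y_n$ with $g(y_n)-c_s(x,y_n)\to P_sg(x)$.
Since $P_sg(x)\ge g(x)$, we have $\limsup_nc_s(x,y_n)\le\osc g$. Passing to a
subsequence, we may assume that the numbers $d(x,y_n)$ converge to some $D$
with $(D/s)^p\le(p/s)\osc g$. For any $z\in X$ and $t>0$, use $y_n$ as a
competitor in $P_tg(z)$. By the triangle inequality, in the limit
\begin{equation}\label{key}
P_tg(z)\ge P_sg(x)+\frac{D^p}{p\,s^{p-1}}-\frac{(D+d(x,z))^p}{p\,t^{p-1}} .
\end{equation}

Taking $t=s$ in \eqref{key} and using the mean value theorem, we get
\[
P_sg(x)-P_sg(z)\le d(x,z)\Big(\frac{D+d(x,z)}s\Big)^{p-1}.
\]
As $D$ is bounded independently of $x$, this is a uniform Lipschitz bound for
$d(x,z)\le1$. Being bounded, $P_sg$ is thus Lipschitz, and so is
$Q_sg=-P_s(-g)$. Letting $z\to x$ and using $(p-1)q=p$ we find
\[
|\nabla^-P_sg|(x)^q\le(D/s)^p,
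\]
which completes the proof of (i). Taking instead $z=x$ in \eqref{key} gives
\[
P_tg(x)-P_sg(x)\ge\frac{D^p}p\big(s^{1-p}-t^{1-p}\big),
\]
and (ii) follows from the last two inequalities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{conv} (iii)]
We have $g(x)-Q_tg(x)=\sup_y[g(x)-g(y)-c_t(x,y)]\ge0$, and only the points
with $d(x,y)\le r_t=(p\,t^{p-1}\osc g)^{1/p}$ matter in the supremum. Let
$S_t$ be the least non--negative number such that $g(x)-g(y)\le S_t\,d(x,y)$
for all these points. Young's inequality gives
\[
g(x)-Q_tg(x)\le\sup_{r\ge0}\Big[S_t\,r-\frac{r^p}{p\,t^{p-1}}\Big]
=\frac{t\,S_t^q}q .
\]
Now $S_t\le\Lip(g)$, and $\limsup_{t\to0^+}S_t\le|\nabla^-g|(x)$ because
$r_t\to0$.
\end{proof}

\section{Comments}

Theorems~\ref{thm-hc} and \ref{thm-converse} contain the theorem of
\cite[Section~3]{BEHM}, and Theorem~\ref{thm-tal} contains that of
\cite[Section~4]{BEHM}. The tool used there, namely that the Hopf--Lax
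formula solves the Hamilton--Jacobi equation, is of independent interest. We
have neither used nor reproved it.

Each of the two special cases of \eqref{key} is familiar when the extremum is
attained. The case $t=s$ is the easy gradient bound in
\cite[Section~2]{GRS3}, and the case $z=x$ is the first step in the
computation of the time derivative in \cite[Section~3]{AGS}. Our observation
is that, together with \eqref{gibbs}, these two steps already suffice. One
does not need extremal points, their monotonicity or semicontinuity, any
regularity of $P_tg$ in $t$, or differentiation under the integral sign.

The direction of time matters here. To run the proof of
Theorem~\ref{thm-hc} along $Q_tf$, with an increasing exponent, one would
have to bound $Q_sf-Q_tf$ from below in terms of the subgradient at the
\emph{later} time $t$. No such bound holds at every point. For example, let
$X=\R$ and $p=2$, and let $f$ equal $0$ at the origin and $1$ elsewhere.
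Then $Q_tf(x)=\min\{1,x^2/(2t)\}$. At $x=\sqrt{2t}$ we have
$Q_sf(x)=Q_tf(x)$ for all $s<t$, although $|\nabla^-Q_tf|(x)>0$.

Finally, the correction on $\{h<0\}$ in Lemma~\ref{back} is needed only
because Definition~\ref{deflsi} allows $h$ to take negative values, where
the subgradient of $|h|$ can exceed that of $h$. This point is not discussed
in \cite{BEHM}. Wu and Zhang \cite[Proposition~2.2]{WZ} settle it by means of
the theorem of \cite{AGS} on the density in energy of Lipschitz functions,
which the argument above avoids.

\end{document}
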